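\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pd}{\partial}
\newcommand{\X}{\times}

\begin{document}

\title{Trisections with no disjoint disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct trisections of every genus $g\geq 7$ in which any three compressing curves, one for each handlebody, meet in at least a prescribed number of points. Some of the examples have minimal genus, and others lie on connected sums with an arbitrary simply connected summand. Thus the disjoint curves that drive the known low genus classifications cannot be found in general, even after allowing a number of intersections that depends on the genus. By contrast, the three disk sets of any trisection of genus at least two come within a universal distance of a single curve.
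\end{abstract}

\maketitle

\section{Introduction}

Gay and Kirby showed that a closed, oriented, smooth 4--manifold can be cut into three 4--dimensional 1--handlebodies, which meet in pairs along 3--dimensional handlebodies $H_0,H_1,H_2$ with a common boundary surface $\Sigma$ \cite{GK}. Such a \emph{trisection} is determined by the curves in $\Sigma$ that bound disks in each $H_i$, so one can hope to study it by the methods that work for Heegaard splittings.

In dimension three, the first thing to ask about a Heegaard splitting is whether it has disjoint compressing disks on its two sides. By Haken's Lemma, it does whenever the manifold contains an essential sphere \cite{Hak}. Casson and Gordon showed how to use such disks when they exist \cite{CG}. Hempel showed that they need not exist, and that the two disk sets can be arbitrarily far apart in the curve graph \cite{Hem}.

For a trisection, the corresponding object is a \emph{disjoint triple}: three pairwise disjoint essential curves $\delta_0,\delta_1,\delta_2$, possibly parallel, with $\delta_i$ bounding a disk in $H_i$. Meier and Zupan's classification of genus two trisections \cite{MZ1}, completed in the unbalanced case with Schirmer \cite{MSZ}, shows that every genus two trisection has a disjoint triple. In genus three, Meier conjectured a complete list of the 4--manifolds that occur \cite{Mei}. Aranda and Zupan proved his conjecture for trisections that are weakly reducible or have a dependent triple \cite{AZ}. Each of their hypotheses asks for a disjoint triple of a special kind.

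\begin{question}\label{q:triple}
Does every trisection of genus at least two have a disjoint triple? If not, is there always a triple whose intersection numbers are bounded in terms of the genus?
\end{question}

A positive answer to the second part would reduce the first step of the classification in each genus to finitely many configurations of three curves. To measure this, define the \emph{complexity} of a trisection $\T$ by
\[
c(\T)=\min\big\{\,i(\delta_0,\delta_1)+i(\delta_1,\delta_2)+i(\delta_2,\delta_0)\,\big\},
\]
where $\delta_j$ ranges over the essential curves that bound disks in $H_j$, and $i$ denotes geometric intersection number. Then $c(\T)=0$ exactly when $\T$ has a disjoint triple. Stabilized, reducible, and weakly reducible trisections all have complexity zero. We know of no earlier example of genus at least two with positive complexity. Our main theorem answers both parts of Question \ref{q:triple} in the negative.

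\begin{theorem}\label{thm:main}
For every $g\geq 7$, there are genus $g$ trisections of arbitrarily large complexity. More precisely:
\begin{enumerate}
\item For every $h\geq 3$, there are 4--manifolds $X_n$ with $(3h-2;h,h,h)$--trisections $\T_n$ of minimal genus such that $c(\T_n)\to\infty$.
\item If $X$ is simply connected and has a trisection of genus $g_0\geq 2$, then there are 4--manifolds $Z_n$ and genus $g_0+6$ trisections $\widehat\T_n$ of $X\# Z_n$ such that $c(\widehat\T_n)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) is Proposition \ref{prop:sequence}, and statement (2) is Proposition \ref{prop:sums}. Taking $h=3$ in (1) gives genus seven. Taking $X=\#^{g_0}\CP^2$ in (2) gives every larger genus.
\end{proof}

None of the manifolds $Z_n$ is simply connected. So when $X=\CP^2\#\CP^2$, for example, the connected sum in (2) is nontrivial, and Haken's Lemma fails for trisections in a strong way: an essential 3--sphere does not force a reducing curve, a disjoint triple, or any bound on complexity.

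The examples are built from three reflections of a surface. The surface contains three copies of a smaller surface $F$, and each handlebody identifies two of them. Every compressing curve must follow this identification closely. Going once around the three identifications gives a homeomorphism of $F$ that no pair of handlebodies detects, and we choose it to move every arc far from itself. That disks in an $I$--bundle project similarly to its two ends is an idea of Masur and Schleimer, who use it to analyze the holes of the disk complex \cite{MS}. We give a direct proof of the case we need.

In view of Hempel's examples, one might expect much more to be true. Let $d_\Sigma$ denote distance in the curve graph of $\Sigma$. Define the \emph{distance} $d(\T)$ to be the least value of $\max_{j,k}d_\Sigma(\delta_j,\delta_k)$, with the $\delta_j$ as above.

\begin{question}
Are there trisections of arbitrarily large distance?
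\end{question}

Here the analogy with dimension three breaks down. The next statement is a short consequence of theorems of Hensel--Przytycki--Webb \cite{HPW} and Vokes \cite{Vok}.

\begin{theorem}\label{thm:distance}
There is a constant $D$ such that $d(\T)\leq D$ for every trisection $\T$ of genus at least two.
\end{theorem}

Meier and Zupan deduced from their theorem that a two-component link in a genus two Heegaard surface of $S^3$, with a surface-framed surgery to $S^3$, can be slid in the surface to an unlink or a Hopf link \cite{MZ1}. Theorem \ref{thm:distance} gives a coarse replacement in every genus.

\begin{corollary}\label{cor:links}
Let $\Sigma$ be a Heegaard surface of $S^3$ of genus at least two, and let $L$ be a cut system for $\Sigma$. Suppose that surface-framed surgery on $L$ yields $\#^k(S^1\X S^2)$ for some $k\geq 0$. Then, after handle slides in $\Sigma$, some component of $L$ lies within distance $D+1$ of a compressing curve for each side of $\Sigma$.
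\end{corollary}

These results fall short of the central open problem, the classification in genus three. We neither prove nor disprove Meier's conjecture. Our examples start in genus seven, and none is simply connected. What they show is that no argument valid in every genus can produce the curves on which the present classification methods depend.

\subsection{Organization}\

Section \ref{sec:prelim} fixes notation. Section \ref{sec:disks} studies disks in the handlebody associated to a reflection. We build the trisections in Section \ref{sec:three} and estimate their complexity in Section \ref{sec:estimate}. Section \ref{sec:sums} treats connected sums. Section \ref{sec:distance} proves Theorem \ref{thm:distance} and Corollary \ref{cor:links}.

\section{Preliminaries}\label{sec:prelim}

Manifolds of dimensions three and four are smooth, connected, and orientable. We write $\nu(\cdot)$ for a regular neighborhood, and we read the indices $i,j$ modulo three. A \emph{meridian} of a handlebody is an essential simple closed curve in its boundary that bounds a disk in the handlebody. A curve in the boundary is \emph{primitive} if it meets some meridian transversely in one point, and \emph{disk-busting} if it has positive geometric intersection number with every meridian.

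A \emph{$(g;k_0,k_1,k_2)$--trisection} of a closed 4--manifold $X$ is a decomposition into three \emph{sectors} diffeomorphic to $\natural^{k_i}(S^1\X B^3)$. The pairwise intersections of the sectors are genus $g$ handlebodies $H_0,H_1,H_2$, and their triple intersection is the surface $\Sigma=\pd H_i$. We use the following standard facts \cite{GK,MSZ}. Three handlebodies with boundary $\Sigma$ determine a trisection whenever each pairwise union is a connected sum of copies of $S^1\X S^2$. This rests on the theorem of Laudenbach and Po\'enaru that every diffeomorphism of $\#^k(S^1\X S^2)$ extends over $\natural^k(S^1\X B^3)$ \cite{LP}. We have
\[
\chi(X)=2+g-k_0-k_1-k_2,
\]
and $\pi_1(X)$ can be generated by $k_i$ elements for each $i$. Finally, $H_1(X;\Z/2)$ is the quotient of $H_1(\Sigma;\Z/2)$ by the classes of the meridians of the three handlebodies.

Let $F$ be a compact orientable surface with boundary, of genus at least two. The \emph{arc graph} $\A(F)$ has a vertex for each isotopy class of essential, properly embedded arcs, where endpoints may slide along $\pd F$. Two vertices are adjacent if they have disjoint representatives. We write $d_\A$ for the graph metric.

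\begin{lemma}\label{lem:arcs}
\
\begin{enumerate}
\item For all $a,b\in\A(F)$, we have $d_\A(a,b)\leq i(a,b)+1$.
\item If $\varphi$ is a pseudo-Anosov mapping class of $F$, then there is $\ell>0$ such that $d_\A(\varphi^m a,a)\geq m\ell$ for every $a\in\A(F)$ and every $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the usual surgery argument for arcs \cite{Hat}. For the second, the sequence $d_\A(\varphi^m a,a)$ is subadditive. Hence
\[
\ell=\lim_{m\to\infty}\frac{d_\A(\varphi^m a,a)}{m}=\inf_{m\geq1}\frac{d_\A(\varphi^m a,a)}{m}
\]
exists, and it is independent of $a$ by the triangle inequality. Sending an arc $a$ to the essential boundary curves of $\nu(a\cup\pd F)$ defines a coarsely Lipschitz, equivariant map to the curve graph of $F$ \cite{MM2}. Orbits of a pseudo-Anosov class in the curve graph move away at a positive linear rate \cite{MM1}. Therefore $\ell>0$.
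\end{proof}

\section{Disks in $I$--bundles}\label{sec:disks}

By a \emph{reflection} of a closed oriented surface $\Sigma$, we mean an orientation-reversing involution $\tau$ whose fixed set is a single nonseparating curve $c$. Choose an invariant annulus $\nu(c)$, and let $W$ be the closure of its complement. Then $\tau$ acts freely on $W$ and exchanges the two components of $\pd W$. Set
\[
H(\tau)=\big(W\X[-1,1]\big)\big/\,(x,t)\sim(\tau x,-t).
\]
This is an $I$--bundle over the surface with boundary $W/\tau$, so it is a handlebody. We identify its boundary with $\Sigma$ by sending $W\X\{1\}$ to $W$, and sending the fibers of the vertical boundary annulus to $\tau$--invariant arcs crossing $\nu(c)$.

Equivalently, $H(\tau)$ is the mapping cylinder of $\Sigma\to\Sigma/\tau$. A homeomorphism $f$ of $\Sigma$ carries $H(\tau)$ to $H(f\tau f^{-1})$.

\begin{lemma}\label{lem:disk}
Let $\delta$ be a meridian of $H(\tau)$ in minimal position with $c$. Then $\delta$ meets $c$, and there are components $\alpha$ and $\beta$ of $\delta\cap W$ with the following properties:
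\begin{enumerate}
\item some component of $\pd W$ contains an endpoint of $\alpha$ and an endpoint of $\tau\beta$;
\item the arcs $\alpha$ and $\tau\beta$ are properly isotopic in $W$ to disjoint arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $W$ is $\pi_1$--injective in $H(\tau)$, so $\delta$ meets $c$. We may assume that $\delta$ crosses $\nu(c)$ in fibers. Lift a disk bounded by $\delta$ to a disk $\Delta$ in the double cover $W\X[-1,1]$. Its boundary consists of vertical segments in $\pd W\X[-1,1]$, \emph{top arcs} $\alpha\X\{1\}$, and \emph{bottom arcs} $\tau\beta\X\{-1\}$, where $\alpha$ and $\beta$ are components of $\delta\cap W$.

Perturb $\Delta$ relative to its boundary so that the height function $t$ is Morse, with critical points in the interior and at distinct heights. A regular level of $\Delta$ is a collection of arcs and circles in $W$. Each circle bounds a disk in $\Delta$, so it is null-homotopic in $W$ and bounds a disk there.

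A maximum or minimum of $t$ involves only a circle. Since $\Delta$ is orientable, a saddle does one of three things. It may involve only circles. It may join a circle to an arc, or split a circle off an arc, and this does not change the isotopy class of the arc in $W$. Or it may turn two arcs into two arcs, in which case we call it an \emph{arc saddle}.

Form a graph $\Gamma$ with one vertex for each arc saddle and one leaf for each top or bottom arc. Its edges are the families of level arcs running between these. Each edge carries one isotopy class of arcs in $W$. At each arc saddle, two edges go up and two go down. Moreover, $\Gamma$ is a subgraph of the Reeb graph of $t$ on the disk $\Delta$, so $\Gamma$ is a forest.

Consider a component of $\Gamma$. If it has no arc saddle, then it is a single edge. This edge joins a top arc to a bottom arc that is isotopic to it in $W$, and we are done.

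Otherwise, the arc saddles of the component span a finite tree. Choose a vertex $v$ of valence at most one in this tree. At least three of the four edges of $\Gamma$ at $v$ end in leaves, so one of them goes up to a top arc $\alpha$ and another goes down to a bottom arc $\tau\beta$. The component of the critical level through $v$ is a cross in $W$ with four endpoints on $\pd W$. The four edges at $v$ carry the four frontier arcs of a regular neighborhood of this cross. These arcs are pairwise disjoint, and each arc carried by an upward edge runs alongside each arc carried by a downward edge over one arm of the cross. Both conclusions follow.
\end{proof}

\section{Three reflections of a surface}\label{sec:three}

Fix $h\geq3$. Let $N$ be the nonorientable surface with $h$ crosscaps and one boundary component, and let $F\to N$ be its oriented double cover. Then $F$ has genus $h-1$ and two boundary components, $\pd_+F$ and $\pd_-F$. The deck transformation $\iota$ reverses orientation and exchanges these components.

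Glue three copies $F_j=F\X\{j\}$ in a cycle:
\[
\Sigma=\big(F\X\Z/3\big)\big/\,(x,j)\sim(\iota x,j+1)\quad\text{for }x\in\pd_+F.
\]
This is a closed oriented surface with $\chi(\Sigma)=6-6h$, so it has genus $3h-2$. Let $c_j=F_j\cap F_{j+1}$, and define
\[
\tau_i(x,j)=(\iota x,\,2i+1-j).
\]
This formula respects the gluing. The map $\tau_i$ exchanges $F_i$ with $F_{i+1}$, acts on $F_{i+2}$ by $\iota$, and has fixed set $c_i$. In particular, it is a reflection. Any two of the $\tau_i$ generate the same dihedral group of order six, and the quotient by this group is the evident projection $p\colon\Sigma\to N$. Put $H_i=H(\tau_i)$.

\begin{lemma}\label{lem:pairs}
For $i\neq j$, the manifold $Y=H_i\cup_\Sigma H_j$ is diffeomorphic to $\#^h(S^1\X S^2)$. Moreover, $p$ extends to a map $q\colon Y\to N$ under which the preimage of a properly embedded arc is a 2--sphere.
\end{lemma}

\begin{proof}
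View $H_i$ and $H_j$ as mapping cylinders, and extend $p$ so that it is constant along their intervals. Over an interior point of $N$ lie six points of $\Sigma$. The intervals join these points into a single circle, because $\tau_i$ and $\tau_j$ generate a group that acts simply transitively on them. So $q$ is a circle bundle over the interior of $N$.

Now let $J$ be a short arc in $N$ with one endpoint on $\pd N$. Then $p^{-1}(J)$ consists of three arcs, one crossing each of $c_0,c_1,c_2$. Each of $\tau_i$ and $\tau_j$ folds one of these arcs and exchanges the other two. Hence $q^{-1}(J)$ consists of a half-disk, two rectangles, and another half-disk, glued in a row. It is a disk bounded by a circle fiber. It follows that the preimage of a collar of $\pd N$ is a solid torus whose meridian is the fiber.

Thus $Y$ is the boundary of a $D^2$--bundle over $N$ with orientable total space. Since $N$ has one 0--handle and $h$ 1--handles, this total space is $\natural^h(S^1\X B^3)$. The preimage of a proper arc is an annulus capped off by two disks.
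\end{proof}

We now twist the third handlebody. Let $\psi$ be a diffeomorphism of $N$ that is the identity near $\pd N$, and let $\varphi$ be its lift to $F$ that is the identity near $\pd F$. Then $\varphi$ preserves orientation and commutes with $\iota$. Write $\varphi_j$ for the diffeomorphism of $\Sigma$ that acts by $\varphi$ on $F_j$ and by the identity elsewhere. Define reflections
\[
\rho_0=\tau_0,\qquad\rho_1=\tau_1,\qquad\rho_2=\varphi_0\tau_2\varphi_0^{-1}.
\]

\begin{proposition}\label{prop:trisection}
The handlebodies $H(\rho_0),H(\rho_1),H(\rho_2)$ determine a $(3h-2;h,h,h)$--trisection $\T(\psi)$ of a closed 4--manifold $X(\psi)$. If $\varphi_0$ acts trivially on $H_1(\Sigma;\Z/2)$, then $H_1(X(\psi);\Z/2)$ has dimension $h$, and $\T(\psi)$ has minimal genus.
\end{proposition}

\begin{proof}
Because $\varphi$ commutes with $\iota$, the reflection $\tau_i$ commutes with $\varphi_{i+2}$ and with $\varphi_i\varphi_{i+1}$. In particular, $\varphi_2\varphi_0$ preserves $H_2$, so
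\[
H(\rho_2)=\varphi_0(H_2)=\varphi_2^{-1}(H_2).
\]
Also, $\varphi_0$ preserves $H_1$, and $\varphi_2$ preserves $H_0$. The three pairs of handlebodies are therefore
\begin{equation}\label{eq:pairs}
(H_0,H_1),\qquad\varphi_0(H_1,H_2),\qquad\varphi_2^{-1}(H_2,H_0).
\end{equation}
By Lemma \ref{lem:pairs}, each is a Heegaard splitting of $\#^h(S^1\X S^2)$. This proves the first statement, and it gives $\chi(X(\psi))=0$.

Next, the map $p_*\colon H_1(\Sigma;\Z/2)\to H_1(N;\Z/2)$ is onto. Indeed, its image contains every orientation-preserving loop, since these lift to $F$. Also, three copies of an arc in $F$ from a point $\iota x\in\pd_-F$ to $x\in\pd_+F$ form a loop in $\Sigma$, and this loop projects to the cube of an orientation-reversing loop.

Since $p$ extends over each $H_i$, the map $p_*$ kills the meridians of each $H_i$. If $\varphi_0$ acts trivially on $H_1(\Sigma;\Z/2)$, then $p_*$ also kills the meridians of $H(\rho_2)$. So $H_1(X(\psi);\Z/2)$ has dimension at least $h$. It has dimension at most $h$ because $\pi_1(X(\psi))$ has $h$ generators. Any $(g;k_0,k_1,k_2)$--trisection of $X(\psi)$ now has $k_i\geq h$ for each $i$, and hence
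\[
g=k_0+k_1+k_2-2\geq 3h-2.
\]
This last step is the bound of Chu and Tillmann \cite{CT}.
\end{proof}

\section{The complexity of the examples}\label{sec:estimate}

The reflection $\rho_i$ maps $F_i$ onto $F_{i+1}$. Identifying both with $F$, we obtain maps $s_i\colon F\to F$, namely
\[
s_0=\iota,\qquad s_1=\iota,\qquad s_2=\varphi\iota.
\]
Their composite $s=s_2s_1s_0$ equals $\varphi\iota$, so that
\begin{equation}\label{eq:square}
s^2=\varphi^2.
\end{equation}

Given a curve $\delta$ in $\Sigma$, put it in minimal position with $c_0\cup c_1\cup c_2$, and let $P_j(\delta)\subset\A(F)$ be the set of isotopy classes of the arcs of $\delta\cap F_j$. This set depends only on the isotopy class of $\delta$.

\begin{lemma}\label{lem:project}
If $\delta$ is a meridian of $H(\rho_i)$, then there are arcs $a\in P_i(\delta)$ and $b\in P_{i+1}(\delta)$ such that $d_\A(s_ia,b)\leq1$.
\end{lemma}

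\begin{proof}
Let $W$ be the closure of $\Sigma\setminus\nu(c_i)$. It has one boundary component in $F_i$ and one in $F_{i+1}$. Take arcs $\alpha$ and $\beta$ of $\delta\cap W$ as in Lemma \ref{lem:disk}, applied to $\rho_i$. Applying $\rho_i$ to that lemma's conclusions exchanges the roles of $\alpha$ and $\beta$, so we may assume that both $\alpha$ and $\rho_i\beta$ have an endpoint on the component of $\pd W$ in $F_{i+1}$.

The reflection $\rho_i$ exchanges $c_{i+1}$ and $c_{i+2}$, so both $\alpha$ and $\rho_i\beta$ are in minimal position with these two curves. Choose a hyperbolic metric on $W$ in which $\pd W$, $c_{i+1}$, and $c_{i+2}$ are geodesic. Straighten $\alpha$ and $\rho_i\beta$ to geodesics perpendicular to $\pd W$. This does not change the isotopy classes of their arcs of intersection with $F_{i+1}$, and it makes them disjoint or equal.

Let $b$ be any arc of $\alpha\cap F_{i+1}$, and let $a$ be any arc of $\beta\cap F_i$. Then $s_ia$ is an arc of $\rho_i\beta\cap F_{i+1}$, so it is isotopic to an arc disjoint from $b$.
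\end{proof}

\begin{proposition}\label{prop:estimate}
There is an arc $a\in\A(F)$ such that
\[
d_\A(\varphi^2a,a)\leq 2\,c(\T(\psi))+12.
\]
\end{proposition}

\begin{proof}
Let $\delta_0,\delta_1,\delta_2$ be meridians that realize the complexity. Represent them and the curves $c_j$ by geodesics in a hyperbolic metric on $\Sigma$. Lemma \ref{lem:project} gives arcs $a_j\in P_j(\delta_j)$ and $b_j\in P_{j+1}(\delta_j)$ with $d_\A(s_ja_j,b_j)\leq1$.

The arcs $b_j$ and $a_{j+1}$ both lie in $F_{j+1}$, and they are subarcs of $\delta_j$ and $\delta_{j+1}$. By Lemma \ref{lem:arcs}(1), $d_\A(b_j,a_{j+1})\leq i(\delta_j,\delta_{j+1})+1$. Hence
\[
d_\A(s_ja_j,a_{j+1})\leq i(\delta_j,\delta_{j+1})+2\qquad(j=0,1,2).
\]
Each $s_j$ acts on $\A(F)$ by an isometry, so combining the three inequalities gives
\[
d_\A(sa_0,a_0)\leq c(\T(\psi))+6.
\]
Applying $s$ once more and using (\ref{eq:square}) finishes the proof.
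\end{proof}

\begin{proposition}\label{prop:sequence}
For every $h\geq3$, there is a choice of $\psi$ such that the trisections $\T_n=\T(\psi^n)$ of the manifolds $X_n=X(\psi^n)$ have minimal genus and satisfy $c(\T_n)\to\infty$.
\end{proposition}

\begin{proof}
A once-punctured nonorientable surface with at least three crosscaps carries a pseudo-Anosov mapping class, for instance one given by Penner's construction \cite{Pen,Str}. Represent a positive power of it by a diffeomorphism $\psi$ of $N$ that is the identity near $\pd N$. The lift $\varphi$ represents a pseudo-Anosov class of $F$. After passing to a further power, we may assume that $\varphi_0$ acts trivially on the finite group $H_1(\Sigma;\Z/2)$.

By Proposition \ref{prop:trisection}, each $\T_n$ has minimal genus. With $\ell>0$ as in Lemma \ref{lem:arcs}(2), Proposition \ref{prop:estimate} gives $2n\ell\leq 2c(\T_n)+12$. That is,
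\[
c(\T_n)\geq n\ell-6.\qedhere
\]
\end{proof}

\section{Connected sums}\label{sec:sums}

In this section $h=3$, and $\T_n$ is the genus seven trisection of $X_n$ from Proposition \ref{prop:sequence}. We denote its handlebodies by $H_i^n$. We will glue $\T_n$ to another trisection along a curve.

Choose a two-sided curve $u$ in the interior of $N$ whose complement is connected and nonorientable. Let $e$ be one of its two lifts to $F_1$.

\begin{lemma}\label{lem:primitive}
The curve $e$ is primitive in each $H_i^n$. Each sector of $\T_n$ is diffeomorphic to $\natural^3(S^1\X B^3)$ by a map that takes $e$ to a circle $S^1\X\{\mathrm{pt}\}$ in the boundary of one summand.
\end{lemma}

\begin{proof}
The maps $\varphi_0$ and $\varphi_2$ fix $e$. By (\ref{eq:pairs}), it is therefore enough to treat the untwisted handlebodies $H_i$.

The surface $\Sigma/\tau_i$ is the union of a copy of $F$ and a copy of $N$. The curve $e$ maps injectively to it, either onto a lift of $u$ in $F$ or onto $u$ in $N$. In both cases the image is nonseparating, so some proper arc crosses it exactly once. The vertical disk over that arc meets $e$ once, and so $e$ is primitive.

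Now take a proper arc in $N$ that crosses $u$ once. By Lemma \ref{lem:pairs}, its preimage in $Y=H_i\cup H_j$ is a sphere that meets $e$ once. A neighborhood of the union of this sphere and $e$ is a punctured $S^1\X S^2$ in which $e=S^1\X\{\mathrm{pt}\}$. Its complement is a punctured $\#^2(S^1\X S^2)$, by uniqueness of prime decompositions. The resulting identification of $Y$ with $\#^3(S^1\X S^2)$ extends over the sector by \cite{LP}.
\end{proof}

Let $X$ be simply connected, and fix a trisection of $X$ with handlebodies $K_0,K_1,K_2$ and central surface $\Sigma_X$ of genus $g_0\geq2$.

\begin{lemma}\label{lem:busting}
Some curve $f\subset\Sigma_X$ is disk-busting in all three handlebodies $K_i$.
\end{lemma}

\begin{proof}
We follow Hempel's argument \cite{Hem}. The closure of the set of meridians of a handlebody is nowhere dense in the space of projective measured laminations \cite{Mas}. Filling, uniquely ergodic laminations are dense in that space. So we can choose such a lamination $\lambda$ outside the three closures, and curves $f_m$ converging to $\lambda$.

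Suppose that infinitely many $f_m$ were disjoint from meridians of the same $K_i$. A subsequence of those meridians would converge to a lamination having zero intersection with $\lambda$, and hence to $\lambda$ itself. This is a contradiction, so $f=f_m$ works for large $m$.
\end{proof}

The curves $e$ and $f$ have neighborhoods $S^1\X I\X D^2$ in $X_n$ and $X$ on which the trisections are pulled back from a division of $D^2$ into three wedges. Remove the interiors of these neighborhoods. Glue the two boundaries by the map that reflects $I$ and is the identity on the other factors, and call the result $\widehat X_n$.

\begin{lemma}\label{lem:glued}
The manifold $\widehat X_n$ is diffeomorphic to $X\#Z_n$, where $Z_n$ is obtained from $X_n$ by surgery on $e$. It has a trisection $\widehat\T_n$ of genus $g_0+6$ with handlebodies
\[
\widehat H_i=K_i\cup_A H_i^n,
\]
where the annulus $A$ is identified with $\nu(f)\subset\Sigma_X$ and with $\nu(e)\subset\Sigma$.
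\end{lemma}

\begin{proof}
Since $X$ is simply connected, $f$ is isotopic in $X$ to a small unknotted circle. Its exterior is therefore $X\#(D^2\X S^2)$, which proves the first statement.

Removing the neighborhoods does not change the diffeomorphism type of any sector or handlebody. The new central surface is the union of $\Sigma_X\setminus\nu(f)$ and $\Sigma\setminus\nu(e)$. It is connected because $e$ is nonseparating, and it has genus $g_0+7-1$. Corresponding handlebodies are glued along $A$. Corresponding sectors are glued along solid torus neighborhoods of $f$ and $e$ in their boundaries.

By Lemma \ref{lem:primitive}, $H_i^n$ is obtained from a collar on $A$ by attaching 1--handles. Likewise, each sector of $\T_n$ is obtained from a collar on the gluing solid torus by attaching 1--handles. So each union is again a 1--handlebody.
\end{proof}

Note that $H_1(Z_n;\Z/2)$ has dimension at least two, by Proposition \ref{prop:trisection}.

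\begin{proposition}\label{prop:sums}
We have $c(\T_n)\leq 4\,c(\widehat\T_n)+12$. In particular, $c(\widehat\T_n)\to\infty$.
\end{proposition}

\begin{proof}
Let $\widehat\delta_0,\widehat\delta_1,\widehat\delta_2$ be meridians that realize $c(\widehat\T_n)$, placed in minimal position with each other and with $\pd A$. From $\widehat\delta_i$ we will build a meridian $\delta_i$ of $H_i^n$.

First suppose that $\widehat\delta_i$ meets $\pd A$. The annulus $A$ is incompressible on both sides, since $f$ is disk-busting and $e$ is primitive. So $\widehat\delta_i$ bounds a disk that meets $A$ only in arcs. An outermost arc cuts off a disk $E$ lying in $K_i$ or in $H_i^n$. Its boundary consists of a subarc $\alpha_i$ of $\widehat\delta_i$ and an arc in $A$. There are two cases.

\smallskip
\textbf{Case 1:} \emph{The arc in $A$ has both ends on one component of $\pd A$.} Push this arc into $\pd A$. Then $\pd E$ becomes a boundary component of $\nu(A\cup\alpha_i)$. It is essential, because $\widehat\delta_i$ forms no bigon with $\pd A$.

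\smallskip
\textbf{Case 2:} \emph{The arc in $A$ joins the two components of $\pd A$.} Then $\pd E$ meets the core of $A$ once, and $\nu(A\cup\alpha_i)$ is a once-punctured torus. Its boundary bounds a disk, namely two copies of $E$ joined by a band. This curve is essential, because $\Sigma_X$ and $\Sigma$ have genus at least two.

\smallskip
In either case, a boundary component $\delta_i$ of $\nu(A\cup\alpha_i)$ is a meridian of the handlebody containing $E$, and it is disjoint from $A$. Since $f$ is disk-busting in $K_i$, that handlebody must be $H_i^n$.

If instead $\widehat\delta_i$ is disjoint from $\pd A$, then it bounds a disk disjoint from $A$. For the same reason, it is a meridian of $H_i^n$. In this case we put $\delta_i=\alpha_i=\widehat\delta_i$.

Each $\delta_i$ consists of at most two strands parallel to $\alpha_i$, together with arcs parallel to $\pd A$. To compare $\delta_j$ with $\delta_k$, take the neighborhood of $A$ used for $\delta_k$ to be thinner than the one used for $\delta_j$. Each point of $\alpha_j\cap\alpha_k$ then contributes at most four intersections. Any other intersection occurs where one of the at most four ends of the strands of $\delta_k$ crosses $\delta_j$ near $\pd A$. Thus
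\[
i(\delta_j,\delta_k)\leq 4\,i(\widehat\delta_j,\widehat\delta_k)+4.
\]
Summing over the three pairs gives the result.
\end{proof}

\section{Distance, surgery on links, and questions}\label{sec:distance}

We use two results about the curve graph of a closed orientable surface of genus at least two.

\begin{theorem}[\cite{HPW}]\label{thm:hpw}
For every geodesic triangle in the curve graph, some vertex lies within distance $17$ of all three sides.
\end{theorem}

\begin{theorem}[\cite{Vok}]\label{thm:vokes}
There is a constant $K$, independent of the genus, with the following property. Every geodesic in the curve graph that joins two meridians of a handlebody stays within distance $K$ of the set of meridians of that handlebody.
\end{theorem}

The version of Theorem \ref{thm:vokes} in which $K$ depends on the genus is due to Masur and Minsky \cite{MM3}.

\begin{proof}[Proof of Theorem \ref{thm:distance}]
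Let $H_0,H_1,H_2$ be the handlebodies of $\T$. Every Heegaard splitting of $\#^k(S^1\X S^2)$ of genus at least two is reducible \cite{Wal,Hak}. So for each $i$ there is a curve $x_i$ that is a meridian of both $H_{i+1}$ and $H_{i+2}$.

Consider a geodesic triangle with vertices $x_0,x_1,x_2$. The side opposite $x_i$ joins two meridians of $H_i$. By Theorems \ref{thm:hpw} and \ref{thm:vokes}, there is a curve within distance $K+17$ of a meridian of each of the three handlebodies. We may take $D=2K+34$.
\end{proof}

The trisections $\T_n$ of Proposition \ref{prop:sequence} have distance exactly two when $n$ is large. They have distance at least two because their complexity is positive. For the upper bound, choose a nonseparating curve $v$ in $F_1$. If $a$ is an essential arc in $F_i$ or $F_{i+1}$ with both ends on $c_i$, then $a\cup\rho_ia$ is a meridian of $H(\rho_i)$. For $i=2$, this meridian misses $F_1$ entirely. For $i=0$ and $i=1$, we can choose $a$ in $F_1\setminus v$. So $v$ is disjoint from a meridian of each handlebody.

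\begin{proof}[Proof of Corollary \ref{cor:links}]
Write $S^3=H_0\cup_\Sigma H_1$, and let $H_2$ be the handlebody determined by $L$. As observed in \cite{MZ1}, surface-framed surgery on $L$ yields
\[
(H_0\cup H_2)\,\#\,(H_2\cup H_1).
\]
By uniqueness of prime decompositions, both summands are connected sums of copies of $S^1\X S^2$. Hence the three handlebodies determine a trisection.

Theorem \ref{thm:distance} gives a meridian of $H_2$ within distance $D$ of a meridian of $H_0$ and of a meridian of $H_1$. This curve is equal to or disjoint from a nonseparating meridian of $H_2$, which extends to a cut system for $H_2$. Any two cut systems for the same handlebody are related by handle slides in $\Sigma$, and the corollary follows.
\end{proof}

We finish with the two cases that our construction does not reach. All of our manifolds have $H_1(\,\cdot\,;\Z/2)\neq0$, because the orientation character of $N$ extends over the trisection.

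\begin{question}
Is complexity bounded on the genus $g$ trisections of simply connected 4--manifolds, for each $g$?
\end{question}

The construction also needs room for three copies of a surface that supports a pseudo-Anosov map commuting with a free orientation-reversing involution. A genus three surface is too small for this, so the approach of \cite{AZ} to Meier's conjecture is not ruled out.

\begin{question}
Does every genus three trisection have a disjoint triple?
\end{question}

\end{document}
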